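\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\h}{\underline{h}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{On the types that force a pure $O$-sequence to be unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{pure $O$-sequence} of \emph{codimension} $r$ and \emph{type} $t$ counts, degree by degree, the divisors of $t$ monomials of equal degree in $r$ variables. We determine all pairs $(r,t)$ for which every such sequence is unimodal. Specifically:
\begin{itemize}
\item[(i)] Type 2 forces unimodality in every codimension;
\item[(ii)] Type 3 forces it exactly in codimension at most 5;
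\item[(iii)] In codimension 3 the largest type forcing it is 11, while in codimension at least 4 no type $t\ge4$ does.
\end{itemize}
Whenever unimodality is forced, the sequences are also differentiable up to their peak. This answers two questions of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello.
\end{abstract}

\maketitle

\section{Introduction}

Pure $O$-sequences were introduced by Stanley \cite{St1}, who already observed that they need not be unimodal. Let $m_1,\dots,m_t$ be distinct monomials of degree $e$, involving $r$ variables in all, and let $h_d$ be the number of monomials of degree $d$ that divide some $m_i$. Then $\h=(h_0=1,h_1=r,\dots,h_e=t)$ is a \emph{pure $O$-sequence} of \emph{codimension} $r$, \emph{type} $t$ and \emph{socle degree} $e$. These sequences are also the Hilbert functions of monomial Artinian level algebras. Their first half is non-decreasing by Hibi \cite{Hi}, and differentiable by Hausel \cite{Ha}. The second half is much less understood.

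One of the central results of the monograph of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ} is that, in characteristic zero, monomial Artinian level algebras of type 2 in three variables have the Weak Lefschetz Property (WLP). Hence pure $O$-sequences with $(r,t)=(3,2)$ are unimodal, in a strong sense recalled below (\cite{BMMNZ}, Theorem 6.2 and Corollary 6.8). The same authors showed that the WLP can fail for every other pair with $r\ge3$ and $t\geq 2$. They asked whether type 2 always forces unimodality (Question 9.2), and for the largest type forcing it in codimension 3 and in higher codimension (Question 9.1(a)). Both questions reappear in the survey \cite{MNZ}.

To our knowledge, the state of the problem was the following.

\medskip
\noindent$\bullet$ Besides the classical cases $r\le2$ and $t=1$, unimodality was known for $(r,t)=(3,2)$ by \cite{BMMNZ}, and for $(3,3)$ and $(4,2)$ by Boyle \cite{Bo1,Bo2}. Zanello \cite{Za} records these as the only known cases.

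\medskip
\noindent$\bullet$ In codimension 3, the smallest type of a known non-unimodal example was 14 (\cite{BMMNZ}, Example 3.10).

\medskip
\noindent$\bullet$ The stronger property of log-concavity fails for $t=2$ and every $r\ge4$ \cite{Za}. A proof of it for $(3,2)$ has been announced in \cite{Ts}.

\medskip
We settle all the remaining pairs.

\begin{theorem}\label{main}
All pure $O$-sequences of codimension $r$ and type $t$ are unimodal if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $r\le2$;
\item[(b)] $t\le2$;
\item[(c)] $r\le5$ and $t=3$;
\item[(d)] $r=3$ and $t\le11$.
\end{itemize}
In each of these cases they are strongly unimodal (Definition \ref{strong}).
\end{theorem}

Thus the largest type forcing unimodality is $11$, $3$, $3$ in codimension $3$, $4$, $5$, respectively, and it is $2$ in every higher codimension.

The paper is organized as follows. Section \ref{prelim} fixes the notation. In Section \ref{small} we prove (b) and (c). Where the WLP uses one general linear form, we use two, and study the second difference of $\h$ through their Koszul complex. In Section \ref{three} we prove (d), by reducing it to a covering problem in the plane. Section \ref{failure} constructs non-unimodal sequences for all other pairs and completes the proof of Theorem \ref{main}. Section \ref{open} contains two questions.

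\section{Definitions and preliminary results}\label{prelim}

We write $\Delta h_d=h_d-h_{d-1}$, $\Delta^2h_d=\Delta h_d-\Delta h_{d-1}$ and $p_+=\max\{p,0\}$. An \emph{$O$-sequence} is the Hilbert function of a standard graded algebra. By Macaulay's theorem, an $O$-sequence with at least two entries remains one if we append a non-negative integer not exceeding its last entry.

\begin{definition}\label{strong}
The sequence $\h$ is \emph{strongly unimodal} if, for some $p$, the sequence $(\Delta h_0,\dots,\Delta h_p)$ is an $O$-sequence and $\Delta h_d\le0$ for all $d>p$.
\end{definition}

These are exactly the Hilbert functions of Artinian algebras with the WLP (\cite{HMNW}, Proposition 3.5).

Pure $O$-sequences do not depend on a field, so we work in the polynomial ring $R$ in $r$ variables over $\C$. Let $X(m_1,\dots,m_t)$ be the set of monomials dividing some $m_i$. Let $A(m_1,\dots,m_t)$ be the quotient of $R$ by the ideal spanned by all other monomials. For a single monomial $m$, the algebra $A(m)$ is a complete intersection, and we denote its Hilbert function by $h^m$. We need two known results.

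\begin{theorem}[Stanley \cite{St2}]\label{stanley}
Multiplication by a general linear form on $A(m)$ has maximal rank in every degree. The sequence $h^m$ is unimodal and symmetric about $\frac12\deg m$.
\end{theorem}

\begin{theorem}[Hausel \cite{Ha}]\label{hausel}
If $\h$ is a pure $O$-sequence of socle degree $e$, then $(\Delta h_0,\dots,\Delta h_{\lfloor (e+1)/2\rfloor})$ is an $O$-sequence.
\end{theorem}

Throughout, $L_1,L_2$ are general linear forms. Each argument involves only finitely many monomial ideals, so we may take $L_1,L_2$ general for all of them, also after setting a variable equal to zero. We let $R$ act on polynomials by differentiation, and call a form \emph{invariant} if $L_1$ and $L_2$ annihilate it. By Macaulay duality, $[A(m_1,\dots,m_t)/(L_1,L_2)]_d\ne0$ if and only if there is a non-zero invariant form of degree $d$ \emph{supported on} $X(m_1,\dots,m_t)$, that is, having all its monomials in this set.

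\begin{lemma}\label{one}
If a non-zero invariant form of degree $\sigma$ is supported on $X(m)$, then $\deg m-a\ge2\sigma$ for every exponent $a$ of $m$.
\end{lemma}

\begin{proof}
Let $a$ be the exponent of $w$. Specialize $L_1$ to $w$. The quotient becomes $A(m/w^a)/(L_2)$, which vanishes in degrees above $\frac12(\deg m-a)$ by Theorem \ref{stanley}. Now use semicontinuity.
\end{proof}

\section{Pure $O$-sequences of type two and three}\label{small}

The goal of this section is the following concavity statement.

\begin{theorem}\label{concave}
Let $\h$ be a pure $O$-sequence of socle degree $e$, with either $t\le2$, or $t=3$ and $r\le5$. If $2d\ge e+2$ and $\Delta h_d>0$, then $\Delta h_d\le\Delta h_{d-1}$.
\end{theorem}

The key to the proof is a vanishing result, valid in any number of variables.

\begin{prop}\label{vanish}
Let $m_1,m_2,m_3$ be monomials of degree at most $e$, not necessarily distinct, and let $A=A(m_1,m_2,m_3)$. If $2d\ge e+2$, then $[A/(L_1,L_2)]_d=0$.
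\end{prop}

\begin{proof}
We use induction on $r$, the case $r\le2$ being clear. Let $r\ge3$, and suppose that $\Phi\ne0$ is an invariant form of degree $d$ supported on $X=X(m_1,m_2,m_3)$. For each variable $w$, set $k_w=\deg_w\Phi$ and $n_w=d-k_w$. After lowering exponents, we may assume that $k_w$ is the largest exponent of $w$ in the $m_i$. Let $S_w\subseteq\{1,2,3\}$ be the set of indices attaining it. The coefficient $\Phi^w$ of $w^{k_w}$ in $\Phi$ is a non-zero invariant form of degree $n_w$ in the other variables. Since $2d>e$, no $m_i$ is divisible by two coprime monomials of degree $d$.

Call a variable \emph{compatible} with an ordering of $m_1,m_2,m_3$ if its exponents are non-increasing along it.

\medskip
\noindent\underline{Step 1}: \emph{No two variables are compatible with the same ordering.}

Suppose that $x$ and $y$ are. Write $m_i=x^{a_i}y^{b_i}u_i$, with $u_i$ free of $x,y$. The ideals $J_i=(x^{a_i+1},y^{b_i+1})$ of $\C[x,y]$ form a chain. We have $A=R/I$ with $I=\bigoplus_vJ_v\,v$, where $v$ runs over the monomials in the other variables, and $J_v$ is the smallest $J_i$ with $v\mid u_i$ (the unit ideal if there is none).

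Make a general linear change of the coordinates $x,y$, and let $I'$ be the initial ideal of $I$ with respect to the degree in $y$. In characteristic zero, generic initial ideals in two variables are lex-segment ideals (\cite{Ei}, Theorems 15.20 and 15.23). Comparing Hilbert functions, the monomials outside the initial ideal of $J_i$ are the $y^kx^j$ with $k\le\min\{a_i,b_i\}$ and $j\le a_i+b_i-2k$. Hence, over the polynomial ring $R'$ in the variables other than $y$,
\[
R/I'=\bigoplus_{k\ge0}y^k\cdot A\bigl(x^{a_i+b_i-2k}u_i\;:\;\min\{a_i,b_i\}\ge k\bigr).
\]
The monomials in the $k$-th summand have degree at most $e-2k$, and $2(d-k)\ge(e-2k)+2$. By induction, $I'+(L_1',L_2')$ contains $R_d$ for general linear forms $L'_1,L'_2\in R'$. This ideal lies in the initial ideal of $I+(L_1',L_2')$, so the latter ideal contains $R_d$ too. By semicontinuity $[A/(L_1,L_2)]_d=0$, a contradiction.

\medskip
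\noindent\underline{Step 2}: \emph{We have $r\le4$.}

Only two orderings begin with $m_i$, and each $w$ with $i\in S_w$ is compatible with one of them. By Step 1, each index lies in at most two of the sets $S_w$. Also $|S_w|\le2$, since otherwise $w$ is compatible with every ordering.

Next, suppose that $S_x=S_y=\{i\}$ for two variables $x,y$, say with $n_x\ge n_y$. Then $\Phi^x$ is supported on $X(m_i/x^{k_x})$, and Lemma \ref{one} gives $\deg m_i\ge k_x+k_y+2n_x\ge2d$, which is false. So the singletons among the $S_w$ are distinct.

It follows that $r\le4$. Moreover, if $r=4$, then up to relabeling $S_x=\{1\}$, $S_y=\{2\}$, and
\begin{equation}\label{cases}
(S_z,S_w)=(\{3\},\{1,2\})\quad\text{or}\quad(S_z,S_w)=(\{1,3\},\{2,3\}).
\end{equation}

\medskip
\noindent\underline{Step 3}: \emph{The case $r=3$.}

An invariant form in three variables is a power of a linear form involving all of them. So $X$ contains every monomial of degree $d$, and we may write $m_1=x^dy^{b_1}z^{c_1}$, $m_2=x^{a_2}y^dz^{c_2}$, $m_3=x^{a_3}y^{b_3}z^d$. None of the $d+1$ monomials of degree $d$ in $x,y$ divides $m_3$. Hence $b_1+a_2\ge d-1$. Similarly $c_1+a_3\ge d-1$ and $c_2+b_3\ge d-1$. Adding gives $3(e-d)\ge3(d-1)$, contrary to $2d\ge e+2$.

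\medskip
\noindent\underline{Step 4}: \emph{The case $r=4$.}

Each $\Phi^v$ is an invariant form in three variables. So for any two variables $v\neq v'$, the degree $d$ monomial $[vv']:=v^{k_v}(v')^{n_v}$ divides some $m_i$ with $i\in S_v$. In particular $m_1$ is divisible by $[xy]$, $[xz]$, $[xw]$, and $m_2$ by $[yx]$, $[yz]$, $[yw]$.

In the first case of \eqref{cases}, $[wz]$ divides $m_1$ or $m_2$. This is impossible, as it is coprime to $[xy]$ and to $[yx]$. In the second case, $[zy]$ is coprime to $[xw]$, so it does not divide $m_1$ and must divide $m_3$. Likewise $[wx]$ is coprime to $[yz]$, so it divides $m_3$. But $[zy]$ and $[wx]$ are coprime, a contradiction.
\end{proof}

Now fix $d$ with $2d\ge e+2$. For a finite set $B$ of monomials, let $f(B)$ be the number of its elements of degree $d-1$ minus the number of those of degree $d$. Put $f(m)=f(X(m))$. By Theorem \ref{stanley}, $f(m)\ge0$ whenever $\deg m\le e$.

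\begin{lemma}\label{extend}
Let $m'\mid m$ and $\deg m\le e$. Suppose that every variable dividing $m/m'$ has exponent at most $2d-e-2$ in $m'$. Then $f(m')\le f(m)$.
\end{lemma}

\begin{proof}
Treating one variable at a time, we may assume that $m/m'$ is a power of a variable $w$, whose exponent in $m'$ is $b$. Then $X(m)\setminus X(m')=w^{b+1}X(m/w^{b+1})$. The Hilbert function of this set is unimodal and symmetric about $\frac12(\deg m+b+1)\le d-\frac12$. So it does not increase from degree $d-1$ to degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
Let $A$ be the monomial algebra with Hilbert function $\h$. If $t=3$, we add unused variables so that there are exactly five. Suppose that $\Delta h_d>0$ and $\Delta^2h_d>0$, and set $\sigma=e-d+2$. The Koszul complex of $L_1,L_2$,
\[
0\to A_{d-2}\to A_{d-1}^{\oplus2}\to A_d\to0,
\]
has Euler characteristic $\Delta^2h_d>0$, and its last map is onto by Proposition \ref{vanish}. Hence some non-zero element of $A_{d-2}$ is killed by $L_1$ and $L_2$. Since $A$ embeds in $\bigoplus_iA(m_i)$, the same is true in $A(m_i)$ for one of the monomials, which we call $m_3$. By Gorenstein duality, $[A(m_3)/(L_1,L_2)]_\sigma\ne0$.

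Let $\Phi\ne0$ be an invariant form of degree $\sigma$ supported on $X(m_3)$. By Lemma \ref{one}, all exponents of $m_3$ are at most $e-2\sigma=2d-e-4$. Write $m_{ij}$ and $m_{123}$ for greatest common divisors. Lemma \ref{extend} gives
\begin{equation}\label{dom}
f(m_{i3})\le\min\{f(m_i),f(m_3)\}\quad\text{for all } i.
\end{equation}

If $t\le2$, call the monomials $m_1$ and $m_3$ (possibly equal). Then $-\Delta h_d=f(m_1)+f(m_3)-f(m_{13})\ge0$, a contradiction.

Let $t=3$. By inclusion--exclusion,
\[
-\Delta h_d=[f(m_1)-f(m_{12})]+[f(m_2)-f(m_{23})]+[f(m_3)-f(m_{13})]+f(m_{123}).
\]
So \eqref{dom} forces $f(m_{12})>f(m_1)$, and by symmetry $f(m_{12})>f(m_2)$. By Lemma \ref{extend}, there are variables $x\mid m_1/m_{12}$ and $y\mid m_2/m_{12}$, necessarily distinct, whose exponents in both $m_1$ and $m_2$ are at least $2d-e-1=e-2\sigma+3$. These exponents exceed those of $m_3$.

Write $m_2=x^ay^bu$, with $u$ in the other three variables. Let $N(j)$ be the number of divisors of $u$ of degree at most $j$. Put $B=X(m_2)\cap X(m_1,m_3)$, so that
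\begin{equation}\label{split}
-\Delta h_d=f(m_3)+[f(m_1)-f(m_{13})]+[f(m_2)-f(B)].
\end{equation}

Fix $v\mid u$. The monomials $x^iy^j$ with $x^iy^jv\in B$, if any, are the divisors of a single monomial dividing $x^ay^b$. Indeed, if $v\mid m_1$, then $m_3$ contributes nothing that $m_1$ does not. Thus $v$ contributes at most 1 to $f(B)$. It contributes at most 0 unless $a+b+\deg v\ge d-1$, that is, unless $\deg(u/v)\le\sigma-1$. Therefore $f(B)\le N(\sigma-1)$.

On the other hand, the Hilbert series of $A(m_2)$ times $1-q$ equals $(1-q^{a+1})(1-q^{b+1})\sum_jN(j)q^j$. By the symmetry of $h^{m_2}$,
\[
f(m_2)=\Delta h^{m_2}_{\sigma-1}\ge N(\sigma-1)-N(\sigma-2-a)-N(\sigma-2-b).
\]
Set $\nu=3\sigma-e$. Both $\sigma-2-a$ and $\sigma-2-b$ are at most $\nu-5$. So \eqref{dom} and \eqref{split} yield $0>f(m_3)-2N(\nu-5)$. It follows that $\nu\ge5$ and
\begin{equation}\label{upper}
f(m_3)<2\binom{\nu-2}{3}.
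\end{equation}

We contradict \eqref{upper} using the correspondence between inverse systems and fat points (cf.\ \cite{EI}). Being invariant, $\Phi$ is a ternary form on the quotient of $\C^5$ by a general two-dimensional subspace. The coordinate vectors project to five general points $P_w\in\mathbb P^2$, and $\Phi$ has multiplicity $\sigma-\deg_w\Phi$ at $P_w$. These multiplicities add up to at least $5\sigma-e=2\sigma+\nu$.

Let $Q$ be the smooth conic through the five points. By B\'ezout's theorem, $Q$ divides any form whose multiplicities add up to more than twice its degree. Dividing by $Q$ lowers this excess by one. Hence $\Phi=Q^\nu\Phi'$, where $\Phi'$ is invariant and $\deg_w\Phi'=\deg_w\Phi-\nu$ for every $w$.

Consider the forms of degree $2\nu-1$ that are killed by $L_1$ and have degree at most $\nu$ in each variable. They form a space of dimension at least the coefficient of $q^{2\nu-1}$ in $(1-q^{\nu+1})^5/(1-q)^4$. Multiplication by $\Phi'$ embeds it in the space of forms of degree $\sigma-1$ that are killed by $L_1$ and supported on $X(m_3)$. Since $\sigma-1\le e/2$, the latter space has dimension $\Delta h^{m_3}_{\sigma-1}=f(m_3)$, by Theorem \ref{stanley}. Thus
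\[
f(m_3)\ge\binom{2\nu+2}{3}-5\binom{\nu+1}{3}=\frac{\nu(\nu+1)(\nu+3)}2,
\]
which contradicts \eqref{upper}.
\end{proof}

\section{Pure $O$-sequences in three variables}\label{three}

\begin{theorem}\label{eleven}
Let $\h$ be the Hilbert function of a monomial Artinian level algebra $\C[x,y,z]/I$ of type $t\le11$. If $\Delta h_d>0$ and $I_d\ne0$, then $\Delta h_d\le\Delta h_{d-1}$.
\end{theorem}

For a real number $D>0$, let $\Sigma_D=\{(x,y,z)\in\mathbb R^3_{\ge0}:x+y+z=D\}$. We view it as an upright triangle of side $D$ with horizontal base $z=0$. A \emph{tile} is a set
\[
T(a,b,c)=\{(x,y,z)\in\Sigma_D:x\le a,\ y\le b,\ z\le c\},
\]
where $a,b,c\ge0$ and $a+b+c=D+1$. It is the intersection of $\Sigma_D$ with an inverted triangle of side 1, on which $c-1\le z\le c$. We call $c$ its \emph{height}. The \emph{strips} of width $\gamma>0$ are the subsets $z\le\gamma$, $x\le\gamma$ and $y\le\gamma$ of $\Sigma_D$. A strip of width 0 is empty by convention.

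The proof of Theorem \ref{eleven} rests on the following result.

\begin{prop}\label{cover}
Let $D>3$, and let $\alpha,\beta,\gamma\ge0$ satisfy $\alpha+\beta+\gamma=1$. Then ten tiles cannot cover the union of the strips $x\le\alpha$, $y\le\beta$ and $z\le\gamma$.
\end{prop}

This requires some preparation. Suppose that the strip $z\le1-\theta$ is covered by tiles, where $0\le\theta<1$. We may \emph{lower} any tile of height $c>c'\ge1-\theta$ to height $c'$, because $T(a+c-c',b,c')$ contains the part of $T(a,b,c)$ in the strip. So assume that all heights are at most 1, except that we allow one \emph{exceptional} tile of height at least $3/2$.

Identify the point $(x,y,z)$ with the interval $J=[x,x+z]\subseteq[0,D]$. The \emph{footprint} of a tile of height $c\le1$ is the interval $[a+c-1,a]$, of length $\lambda=1-c$. The tile contains $J$ if and only if $J$ meets the footprint and $|J|\le1-\lambda$. The exceptional tile contains $J$ only if $J$ contains a fixed interval of length at least $1/2$. In particular, the footprints cover $[0,D]$.

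Remove the footprints from $[0,D]$ one at a time, in order of increasing length. The components of what remains are the \emph{gaps}. The closed intervals separating consecutive gaps are the \emph{blocks}. Each block contains a footprint.

Consider a step at which a footprint of length $\lambda$ meets $n\ge1$ gaps, of lengths $p_1,\dots,p_n$. It contains the blocks between them, of lengths $q_1,\dots,q_{n-1}$, and we put $q=\sum q_j$. It leaves pieces of lengths $l,l'\ge0$ of the first and last gaps. The newly covered length is
\[
\mu=\sum p_j-l-l'\le\lambda-q.
\]

\begin{lemma}\label{gaps}
Let $\lambda>\theta$. Then $p_j\le\max\{1-\lambda,\frac32-2\lambda\}$ for all $j$. If there is no exceptional tile, or if $\lambda\ge\frac12$, then $p_j\le1-\lambda$ and $\mu\le\frac n{n+1}(1-q)$.
\end{lemma}

\begin{proof}
Suppose that $p_j>1-\lambda$. An interval inside this gap, of length slightly above $1-\lambda$, is a point of the strip. It misses the earlier footprints, and is too long for the present and later tiles. So it lies in the exceptional tile. Taking two such intervals near the two ends of the gap, we get $2(1-\lambda)-p_j\ge\frac12$. This proves the bounds on $p_j$. For the last claim, add $\mu\le n(1-\lambda)$ and $n\mu\le n(\lambda-q)$.
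\end{proof}

\begin{lemma}\label{thin}
If $N$ tiles cover a strip of width $0<\alpha\le\frac12$, then $D\le N(1-\alpha)$.
\end{lemma}

\begin{proof}
Here $\theta=1-\alpha\ge\frac12$, and after lowering all footprints have length at least $\theta$. It suffices to show that $\mu\le\theta$ at every step. This is clear if $\lambda=\theta$. If $\lambda>\theta$ and $n=1$, then $\mu\le1-\lambda\le\theta$. If $n\ge2$, then $\mu\le\lambda-q_1\le1-\theta\le\theta$.
\end{proof}

For wider strips we use a potential. Let $\varphi$ be a function with $\varphi(0)=0$, and let $\psi\ge0$ be non-increasing. Consider the sum of $\varphi$ over the lengths of the gaps, minus the sum of $\psi$ over the lengths of the blocks. It starts at $\varphi(D)$ and ends at $0$. A step that meets no gap leaves it unchanged. Any other step creates at most one block, of length at least $\lambda$, so it lowers the potential by at most
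\[
\delta=E-\sum_j\psi(q_j)+\psi(\lambda),\qquad\text{where}\quad E=\sum_j\varphi(p_j)-\varphi(l)-\varphi(l').
\]

\begin{lemma}\label{wide}
If $N$ tiles cover a strip of width $1$, then $18D-4\le5N$.
\end{lemma}

\begin{proof}
Here $\theta=0$, and after lowering there is no exceptional tile. Take
\[
\varphi(p)=9p+3(p-\tfrac13)_++6(p-\tfrac12)_+,\qquad\psi(p)=(1-6p)_+.
\]
Since $\varphi(D)\ge18D-4$, it suffices to prove $\delta\le5$.

Let $n=1$. If $\lambda=0$, then $E=\varphi(l+l')-\varphi(l)-\varphi(l')\le4$ and $\psi(\lambda)=1$. If $\lambda\ge\frac12$, then $\delta\le\varphi(\frac12)=5$. If $0<\lambda<\frac12$, convexity gives $E\le\varphi(p_1)-2\varphi(\frac12(p_1-\lambda)_+)$. The right-hand side is non-decreasing in $p_1$, and $p_1\le1-\lambda$. So
\[
E\le\varphi(1-\lambda)-2\varphi(\tfrac12-\lambda)=5-\psi(\lambda).
\]

Let $n\ge2$. If $\lambda\le\frac16$, then $\delta\le18\lambda+1\le4$. Otherwise $\psi(\lambda)=0$ and $\sum\psi(q_j)\ge n-1-6q$, so it is enough to show $E+6q\le n+4$. As $p_j\le1-\lambda$,
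\[
E\le9\mu+3\min\{\mu,n(\tfrac23-\lambda)_+\}+6\min\{\mu,n(\tfrac12-\lambda)_+\}.
\]
Using $\mu+q\le\lambda$, and Lemma \ref{gaps} in the last line, we obtain
\[
E+6q\le\begin{cases}
18\lambda&\text{if }\lambda\le\frac13,\\
12\lambda+6n(\frac12-\lambda)&\text{if }\frac13\le\lambda\le\frac12,\\
9\lambda+3n(\frac23-\lambda)&\text{if }\frac12\le\lambda\le\frac23,\\
9n/(n+1)&\text{if }\lambda\ge\frac23.
\end{cases}
\]
Each of these is at most $n+4$.
\end{proof}

\begin{lemma}\label{medium}
Let $\frac14\le\theta\le\frac12$ and $\rho=4/(1+2\theta)$. Define
\[
\omega(\lambda)=\rho(\lambda+\tfrac12)-1+\tfrac13(1-4\lambda)_+\ \text{ for }0\le\lambda\le\theta,\qquad\omega(\lambda)=1\ \text{ for }\lambda\ge\theta.
\]
If the strip $z\le1-\theta$ is covered by tiles with footprints of lengths $\lambda_1,\dots,\lambda_N$, together with at most one exceptional tile, then
\[
1+\rho(D-\tfrac12)\le\omega(\lambda_1)+\dots+\omega(\lambda_N).
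\]
\end{lemma}

\begin{proof}
Note that $2\le\rho\le\frac83$, and that $\omega$ is positive and non-decreasing. Take
\[
\varphi(p)=2p+(\rho-2)(p-\tfrac12)_+,\qquad\psi(p)=\tfrac13(1-4p)_+.
\]
Since $\varphi(D)\ge1+\rho(D-\frac12)$, it suffices to prove $\delta\le\omega(\lambda)$. We have $E\le\rho\mu$ if $n\ge2$, and $E\le\rho\mu+\frac\rho2-1$ if $n=1$. This settles the case $\lambda\le\theta$. For $\lambda>\theta$ we have $\psi(\lambda)=0$, and we apply Lemma \ref{gaps}.

Let $\theta<\lambda\le\frac12$. If $n=1$, then $\delta\le2\lambda+(\rho-2)(1-2\lambda)\le1$. If $n\ge2$, then $\delta\le\frac83(\frac12-q_1)-\frac13(1-4q_1)\le1$.

Let $\lambda>\frac12$. All $p_j$ are less than $\frac12$, so $E=2\mu$. If $n=1$, then $\delta\le1$. If $n\ge2$, then
\[
\delta\le\frac{2n(1-q)}{n+1}-\frac{n-1-4q}3\le\frac{2n}{n+1}-\frac{n-1}3\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
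Suppose that ten tiles cover the union. We distinguish three cases.

\medskip
\noindent\underline{Case 1}: \emph{One width is positive.} Lemma \ref{wide} gives $D\le3$, a contradiction.

\medskip
\noindent\underline{Case 2}: \emph{Two widths are positive,} say $\beta=0<\alpha\le\gamma=1-\alpha$. Let $c_1\ge\dots\ge c_{10}$ be the heights of the tiles. For $c_{j+1}<z_0<D$, the first $j$ tiles cover the strip $x\le\alpha$ of the triangle $z\ge z_0$, whose side is $D-z_0$. So Lemma \ref{thin} gives $c_{j+1}\ge D-j(1-\alpha)$, whence
\[
c_2>2,\qquad c_3>1+2\alpha,\qquad c_4>3\alpha,\qquad c_5>4\alpha-1.
\]
The first two tiles miss the strip $z\le\gamma$. We apply Lemma \ref{medium} to the other eight, with a value $\theta\ge\alpha$ as in the table below. When $\alpha>\frac14$, the third tile is the exceptional one. Every other tile of height above 1 is lowered to height 1.
\[
\renewcommand{\arraystretch}{1.35}
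\begin{array}{c|c|c|c|c}
\alpha&\theta&\text{heights used}&\text{upper bound for }\sum\omega(\lambda_i)&1+\frac52\rho\\ \hline
(0,\frac14]&\frac14&c_3>1&7+\omega(0)=\frac{23}3&\frac{23}3\\
(\frac14,\frac13]&\frac13&c_3>\frac32&7&7\\
(\frac13,\frac5{12}]&\frac5{12}&c_3>\frac32,\ c_4>1&6+\omega(0)=\frac{212}{33}&\frac{213}{33}\\
(\frac5{12},\frac12]&\frac12&c_3>\frac32,\ c_4>1,\ c_5>\frac23&5+\omega(0)+\omega(\frac13)=6&6
\end{array}
\]
In each row the lemma gives $D\le3$, a contradiction.

\medskip
\noindent\underline{Case 3}: \emph{All three widths are positive.} The tiles cover the boundary of $\Sigma_D$, which has length $3D>9$. The tile $T(a,b,c)$ covers a length at most $\min\{a,b,(1-c)_+\}$ of the side $z=0$, and similarly for the other sides. It cannot meet all three sides, since $a+b+c>4$. Hence it covers a total length at most 1 of the boundary.

Since $D-\gamma>2$, there is a point with $z=\gamma$ and $x,y>1$. A tile containing it has $a,b>1$ and $c\ge\gamma$, so it covers a length at most $1-\gamma$ of the boundary. Choose tiles in the same way for $\alpha$ and $\beta$. A tile chosen more than once has $a,b,c>1$, and misses the boundary. In all cases, the ten tiles cover a length at most $10-(\alpha+\beta+\gamma)=9$, a contradiction.
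\end{proof}

We now pass from monomial ideals to tiles. The picture is a continuous version of the triangular regions of Cook and Nagel \cite{CN}.

\begin{proof}[Proof of Theorem \ref{eleven}]
Suppose that $\Delta^2h_d>0$. Choose $0<\varepsilon<1$ such that $\varepsilon\Delta h_d+(1-\varepsilon)\Delta h_{d-1}>0$. Let $e$ be the socle degree, and put $D=d+\varepsilon$ and $s=e+3-D>0$. Let $C$ be the set of points of $\Sigma_D$ whose coordinatewise integer part is the exponent vector of a monomial in $I$. It is a non-empty finite union of closed upright triangles. Its complement in $\Sigma_D$ is the union of the $t$ sets
\[
U_i=\{(x,y,z)\in\Sigma_D:x<a_i,\ y<b_i,\ z<c_i\},
\]
where $(a_i-1,b_i-1,c_i-1)$ is the exponent vector of $m_i$. Each $U_i$ is the intersection of $\Sigma_D$ with an open inverted triangle of side $s$.

\medskip
\noindent\underline{Step 1}: \emph{Two invariants of $C$.}

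The points with a given integer part form a cell of one of three kinds:
\begin{itemize}
\item in degree $d$, a closed upright triangle with base $\varepsilon$;
\item in degree $d-1$, a hexagon with base $1-\varepsilon$ and top $\varepsilon$, with three disjoint closed edges removed;
\item in degree $d-2$, an open inverted triangle with top $1-\varepsilon$.
\end{itemize}
Their Euler characteristics with compact support are $1$, $-2$, $1$. Put $i_j=\dim I_j=\binom{j+2}2-h_j$. Then
\[
\chi(C)=\Delta^2i_d=1-\Delta^2h_d\le0.
\]
Let $P$ be the total length of the horizontal edges in the boundary of $C$. The top of each cell of $C$ is the base of another cell of $C$, so
\[
P=\varepsilon i_d+(1-2\varepsilon)i_{d-1}-(1-\varepsilon)i_{d-2}=D-\varepsilon\Delta h_d-(1-\varepsilon)\Delta h_{d-1}<D.
\]

\medskip
\noindent\underline{Step 2}: \emph{A lower bound for $P$.}

Let $K$ be a connected component of $C$. Its \emph{holes} are the bounded components of its complement in the plane; let $g_K$ be their number. Let $\alpha,\beta,\gamma$ be the minima of $x,y,z$ on $K$. The smallest upright triangle containing $K$ has side $M_K=D-\alpha-\beta-\gamma$. We claim that $K$ contributes at least $M_K+g_Ks$ to $P$.

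The points of a hole that are close to $K$ lie in sets $U_i$ contained in that hole. Such a $U_i$ misses the boundary of $\Sigma_D$, so it is a full inverted triangle. The top edge of the highest one lies in $K$. Thus each hole accounts for a length at least $s$. We also see that $M_K\ge2s$ if $K$ has a hole.

Next let $(x_0,y_0,\gamma)\in K$. Take the lowest point of $K$ on each line $x=\xi$ with $\alpha<\xi<x_0$, and on each line $y=\eta$ with $\beta<\eta<y_0$. These points lie on horizontal edges bordering the unbounded component of the complement of $K$. The two families have lengths $x_0-\alpha$ and $y_0-\beta$, which add up to $M_K$. No interior point of an edge belongs to both families. Otherwise the two downward rays from it would bound an open wedge that contains $(x_0,y_0,\gamma)$ and separates it from the rest of $K$. This proves the claim.

\medskip
\noindent\underline{Step 3}: \emph{Conclusion.}

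Rescale so that $s=1$. Each $U_i$ is then contained in a tile, and Steps 1 and 2 give
\[
\sum_K(1-g_K)\le0,\qquad\sum_K(M_K+g_K)<D.
\]
If $C$ has at least two components, then $M=\sum M_K\ge2$ and $D>M+2$. Taking a triangle of side 1 as the unit of area, the $U_i$ cover an area at least $D^2-M^2>12$. So $t>12$.

If $C=K$ is connected, then it has a hole. So $M_K\ge2$, $D>3$ and $\alpha+\beta+\gamma=D-M_K>1$. The points with $x<\alpha$, $y<\beta$ or $z<\gamma$ are covered by the $U_i$ that do not lie in the hole, and there are at most $t-1\le10$ of these. After shrinking $\alpha,\beta,\gamma$ proportionally to have sum 1, this contradicts Proposition \ref{cover}.
\end{proof}

\section{Failure of unimodality}\label{failure}

Our examples follow the pattern of \cite{BZ} and of \cite{BMMNZ}, Example 3.10. All monomials but one produce a linearly increasing Hilbert function, and the last one adds a convex decreasing function. What is new is the number of monomials needed.

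\begin{example}[$r=3$, $t\ge12$]\label{ex3}
Let $n\ge11$, $g=6n+3$, $e=4g$ and $D=3g+3=18n+12$. Consider the eleven monomials $x^ay^{e-a-c}z^c$ with
\[
\begin{array}{lll}
c=6n+2,&a=k(4n-2)-1,&1\le k\le4;\\
c=4n-2,&a=5n+3+k(5n+4),&0\le k\le2;\\
c=3n,&a=3n+k(5n+4),&0\le k\le3.
\end{array}
\]
A monomial $x^iy^jz^l$ of degree $D$ divides $x^ay^{e-a-c}z^c$ if and only if $i\le a$, $l\le c$ and $i+l\ge a+c-6n$. We claim that it divides one of the eleven whenever $l<g$.

If $l\ge4n-1$, then $i\le14n+13\le16n-9$. So $a-4n+3\le i\le a$ for some $a$ in the first row, which suffices. Let $l\le4n-2$. The three intervals $[a-2n-2,a]$ from the second row and the four intervals $[a-3n,a]$ from the third row alternate, and partition the integers in $[0,D]$. Hence $[i,i+l]$ meets one of the former or lies inside one of the latter. Either way the claim follows.

Now add $x^gy^gz^{2g}$. In each degree $j\ge3g$ it has $\binom{e-j+2}2$ divisors, all multiples of $z^g$. Therefore
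\[
\Delta h_j=g-(e-j+2)=-1,\ 0,\ 1\quad\text{for }j=3g+1,\ 3g+2,\ 3g+3,
\]
and $\h$ is non-unimodal of type 12. For $n=11$ we get $e=276$ and
\[
(h_{207},h_{208},h_{209},h_{210})=(14491,14490,14490,14491).
\]
Adding further monomials of degree $e$ that are not multiples of $z^g$ does not change $\h$ in degrees at most $D$. Taking $n$ large, we obtain every type $t\ge12$.
\end{example}

\begin{example}[$r\ge4$, $t\ge4$; and $r\ge6$, $t\ge3$]\label{ex4}
Fix $r$ and $t$, and let $p$ be large. The monomial $u=(x_3\cdots x_r)^{p-1}$ has degree $W=(r-2)(p-1)$, and it has $N=p^{r-2}$ divisors. Let $Y$ be the set of all monomials $x_1^ix_2^jv$ with $v\mid u$. From degree $W$ on, the Hilbert function of $Y$ increases by $N$ at each step.

Suppose that $D\le e-W$ and
\begin{equation}\label{fit}
k(e-W-D+1)\ge D+1.
\end{equation}
Then $k$ suitable monomials $x_1^ax_2^{e-W-a}$ have among their divisors all monomials of degree $D$ in $x_1,x_2$. Multiply them by $u$, and complete them to a set of $t-1\ge k$ monomials of the form $x_1^ax_2^{e-W-a}u$. The divisors of these lie in $Y$, and include all elements of $Y$ of degree at most $D$. Finally, add a monomial $m$ of degree $e$, not involving $x_2$, in which $x_1$ has exponent $n$. Its divisors in $Y$ have degree at most $n+W$. So
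\[
\Delta h_j=N-(h^m_{j-1}-h^m_j)\quad\text{for }n+W+1<j\le D.
\]

(a) Let $r\ge4$ and $t\ge4$. Take $k=3$, $n=N$, $m=(x_1x_3x_4)^N$, $e=3N$ and $D=2N+3$. Since $W=o(N)$, inequality \eqref{fit} holds for large $p$. We get $\Delta h_j=-1,0,1$ for $j=2N+1,2N+2,2N+3$.

(b) Let $r\ge6$ and $t\ge3$. Choose a multiple $n$ of 10, depending on $p$, so that $N/n^3\to0.54$ as $p\to\infty$. Take $k=2$, $m=(x_1x_3x_4x_5x_6)^n$, $e=5n$ and $D=3.3n$. Since $r\ge6$, we have $W=O(n^{3/4})$, so \eqref{fit} holds for large $p$. For $j=(5-s)n$ with $1\le s\le2$,
\[
h^m_{j-1}-h^m_j=\binom{sn+4}3-5\binom{(s-1)n+3}3=\frac{s^3-5(s-1)^3}6\,n^3+O(n^2).
\]
The coefficient of $n^3$ is $0.5453\ldots$ for $s=1.8$, and $0.533$ for $s=1.7$. Hence $\Delta h_{3.2n}<0<\Delta h_{3.3n}$ for large $p$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), every Artinian algebra in at most two variables over $\C$ has the WLP (\cite{HMNW}, Proposition 4.4), so its Hilbert function is strongly unimodal.

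In cases (b) and (c), $\Delta\h$ is an $O$-sequence up to degree $\lfloor(e+1)/2\rfloor$, by Theorem \ref{hausel}. By Theorem \ref{concave}, every later positive entry is at most the preceding one. So $\h$ is strongly unimodal.

In case (d), we have $\Delta h_d=d+1$ as long as $I_d=0$. By Theorem \ref{eleven}, every later positive entry is at most the preceding one, and again $\h$ is strongly unimodal.

All the remaining pairs $(r,t)$ are covered by Examples \ref{ex3} and \ref{ex4}.
\end{proof}

\section{Some open problems}\label{open}

We made no attempt to minimize the socle degree in Section \ref{failure}.

\begin{question}
What is the smallest socle degree of a non-unimodal pure $O$-sequence with $(r,t)=(3,12)$, $(4,4)$ or $(6,3)$?
\end{question}

Proposition \ref{vanish} is the analogue, for three monomials and two linear forms, of the vanishing in Theorem \ref{stanley}. It would be interesting to extend it.

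\begin{question}
Given $t$, what is the least $k$ such that every monomial Artinian level algebra over $\C$ of type $t$ and socle degree $e$, modulo $k$ general linear forms, vanishes in all degrees $d\ge\frac e2+1$?
\end{question}

\end{document}
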